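\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\cc{{\mathbb C}}
\def\pp{{\mathbb P}}
\def\oo{{\mathcal O}}
\def\Cl{\operatorname{Cl}}
\def\BNef{\operatorname{BNef}}

\begin{document}

\title{Generators of Cox rings of K3 surfaces via the pencil trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artebani, Correa and Laface showed that a minimal generator of the Cox ring of a complex projective K3 surface has as its degree the class of a $(-2)$-curve, a sum of at most three elements of the Hilbert basis of the nef cone, or a class $2(F+F')$ with $F,F'$ elliptic pencils and $F\cdot F'=2$. We give a short proof of this theorem, in which each degree to be excluded is handled by the base point free pencil trick on one smooth curve. The argument also yields a numerical restriction on the sums of three elements which can occur.
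\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

If $X$ is a complex projective K3 surface, the sections of all its line bundles form one graded algebra, the Cox ring \cite{ADHL}
\[
R(X)=\bigoplus_{D\in\Cl(X)}H^0(X,\oo_X(D)).
\]
By \cite{AHL} and \cite{McK}, this algebra is finitely generated exactly when the effective cone of $X$ is rational polyhedral. To compute it, one first needs a bound on the degrees of its generators.

Artebani, Correa and Laface found such a bound, valid for every projective K3 surface \cite[Theorem 2.6]{ACL}. Besides classes of $(-2)$-curves and sums of at most three elements of the Hilbert basis of the nef cone, the only possible degrees are the classes $2(F+F')$, where $F,F'$ are fibers of elliptic fibrations and $F\cdot F'=2$. The computer calculations for Picard number three in \cite{ACL}, and for Picard number four in \cite{ACR}, start from this theorem. Our subject is the theorem itself, and we do not repeat those calculations.

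The proof in \cite{ACL} rearranges three nef summands of the degree so that they have no common point, and applies the Koszul complex of the three sections. This requires three $H^1$ groups and one $H^2$ group to vanish on $X$, and the cases where they do not are examined separately. The classes $2(F+F')$ are treated through Saint-Donat's results on hyperelliptic linear systems and on projective normality.

We prove the theorem (Theorem \ref{gen}) without the rearrangement, the Koszul complex of three sections, or these two results of Saint-Donat. The idea is to write the degree as $C+B+P$, with $C$ a smooth curve and $B$ base point free along $C$. If $P$ is nef and big, the single inequality
\[
P\cdot C>B\cdot C
\]
rules out a generator (Proposition \ref{crit}). Given four or more base point free summands, we take for $C$ and $B$ \emph{two summands with the smallest intersection number}. If this number is positive, both conditions hold automatically. If it is zero, the same criterion leads directly to $2(F+F')$. When a summand has a base curve, we take that curve for $C$.

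The tools are classical. The pencil trick is due to Castelnuovo, and restriction to a curve is a standard way to study multiplication maps on K3 surfaces, see for instance \cite[Section 2]{GP}. The idea of decomposing the degree in the Hilbert basis comes from \cite{ACL}. What we add is the choice of $C$ and $B$.

\section{Preliminaries}

Throughout, $X$ is a smooth projective K3 surface over $\cc$. We use the same letter for a divisor and its class, and write $H^i(D)$ for $H^i(X,\oo_X(D))$. For spaces of sections $V$ and $W$, the span of all products $vw$ is denoted by $V\cdot W$.

\subsection{Cox rings}

For a non-zero class $D$ put
\[
S_D=\sum_{A\neq 0,D}H^0(A)\cdot H^0(D-A)\subseteq H^0(D).
\]
A set of homogeneous elements of non-zero degrees generates $R(X)$ if and only if, for every $D\neq0$, its elements of degree $D$ span $H^0(D)/S_D$. This follows by induction on the intersection number of $D$ with a fixed ample class. So minimal homogeneous generating sets exist, whether or not $R(X)$ is finitely generated, and their degrees are exactly those in the next definition.

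\begin{definition}
The ring $R(X)$ \emph{has a generator in degree} $D\neq0$ if $S_D\neq H^0(D)$.
\end{definition}

\begin{lemma}\label{prime}
If $R(X)$ has a generator in degree $D$, then $|D|$ contains a prime divisor. In particular $D$ is nef or is the class of a $(-2)$-curve.
\end{lemma}

\begin{proof}
A section whose divisor is not prime is a product of two sections of non-zero degrees, so it lies in $S_D$. A prime divisor which is not nef has negative square, and is a $(-2)$-curve by adjunction.
\end{proof}

The \emph{Hilbert basis} $\BNef(X)$ of the nef cone consists of the non-zero nef classes in $\Cl(X)$ which are not the sum of two such classes. It may be infinite. By the same induction as above, every nef class is a sum of elements of $\BNef(X)$.

\subsection{Linear systems on K3 surfaces}

We call a class \emph{elliptic} if it is the class of a fiber of an elliptic fibration $X\to\pp^1$, with or without a section. We need the following standard description of nef classes, see \cite[Sections 2 and 3]{SD} and \cite[Chapter 3]{Rei}.

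\begin{proposition}\label{ls}
Let $N$ be a non-zero nef class.
\begin{enumerate}
\item[(i)] If $N^2=0$, then $N=kF$ with $F$ elliptic and $k\geq1$, and each member of $|N|$ is a sum of $k$ fibers.
\item[(ii)] If $N^2>0$, then either $|N|$ is base point free and contains a smooth irreducible curve, or $N=kF+E$, where $k\geq2$, $F$ is elliptic and $E$ is a $(-2)$-curve with $F\cdot E=1$. Every class of the latter form has base locus $E$.
\item[(iii)] If $N^2>0$ or $N$ is elliptic, then $H^1(N)=0$.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{hodge}
Let each of $N,N'$ be an elliptic class or an element of $\BNef(X)$. Then $N\cdot N'>0$, unless $N=N'$ and this class is elliptic.
\end{corollary}

\begin{proof}
If $N\cdot N'=0$, both classes have square zero by the Hodge index theorem, so both are elliptic by (i). Each of the two fibrations then contracts the fibers of the other, so $N=N'$.
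\end{proof}

\section{Bounding the degrees of the generators}

\subsection{Restriction to a curve}

We begin with the base point free pencil trick \cite[Chapter III, \S3]{ACGH}.

\begin{lemma}\label{pencil}
Let $L,M$ be line bundles on a smooth irreducible projective curve $C$ of genus $g$, and let $V\subseteq H^0(C,L)$ be a subspace without base points. If $\deg M-\deg L>2g-2$, then $V\cdot H^0(C,M)=H^0(C,L\otimes M)$.
\end{lemma}

\begin{proof}
Choose $s,t\in V$ with no common zero. They give an exact sequence
\[
0\longrightarrow M\otimes L^{-1}\xrightarrow{(t,-s)}M\oplus M\xrightarrow{(s,t)}L\otimes M\longrightarrow0,
\]
and $H^1(C,M\otimes L^{-1})=0$ by the hypothesis on the degrees.
\end{proof}

\begin{lemma}\label{res}
Let $C\subset X$ be a smooth irreducible curve and let $D=A+B$, where the classes $A$, $B$ and $D-C$ are non-zero. If $H^0(A)\cdot H^0(B)$ restricts onto $H^0(C,\oo_C(D))$, then $R(X)$ has no generator in degree $D$.
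\end{lemma}

\begin{proof}
The kernel of the restriction map is $s_C\cdot H^0(D-C)$, where $s_C$ defines $C$. Hence $H^0(D)=H^0(A)\cdot H^0(B)+s_C\cdot H^0(D-C)\subseteq S_D$.
\end{proof}

\begin{proposition}\label{crit}
Let $D=C+B+P$, where $C$ is a smooth irreducible curve and $B,P$ are non-zero nef classes. Suppose that $|B|$ has no base point on $C$, that $H^1(P)=0$ (as is the case if $P^2>0$), and that
\[
P\cdot C>B\cdot C.
\]
Then $R(X)$ has no generator in degree $D$.
\end{proposition}

\begin{proof}
Put $A=C+P$. Since $H^1(P)=0$, the space $H^0(A)$ restricts onto $H^0(C,\oo_C(A))$. The space $H^0(B)$ restricts to a subspace without base points. Moreover $(A-B)\cdot C>C^2=2g(C)-2$. So Lemma \ref{pencil} gives the hypothesis of Lemma \ref{res}.
\end{proof}

\subsection{Generators of Cox rings of K3 surfaces}

\begin{theorem}[Artebani--Correa--Laface]\label{gen}
Suppose that $R(X)$ has a generator in degree $D$. Then $D$ is the class of a $(-2)$-curve or is nef. In the nef case, for every expression
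\[
D=N_1+\dots+N_n,\qquad N_i\in\BNef(X),
\]
with repetitions allowed, either $n\leq3$, or $D=2(F+F')$ for two elliptic classes with $F\cdot F'=2$.
\end{theorem}

\begin{proof}
The first assertion is in Lemma \ref{prime}. Assume that $n\geq4$. Since $|D|$ contains a prime divisor, Proposition \ref{ls} shows, in its notation, that
\begin{equation}\label{star}
D\text{ is not of the form }kF\text{ or }kF+E\text{ with }k\geq2.
\end{equation}
We will use Corollary \ref{hodge} freely, together with the fact that a sum of nef classes has positive square as soon as two of its terms have positive intersection.

\medskip
\noindent\emph{Step 1: each $|N_i|$ is base point free.}
Suppose instead that $N_1=kF+E$ as in Proposition \ref{ls} (ii). We get a contradiction from Proposition \ref{crit} with $C=E$.

If $D\cdot E>0$, take
\[
B=F,\qquad P=(k-1)F+N_2+\dots+N_n.
\]
Then $|B|$ is base point free and $P\cdot E=D\cdot E+1>1=B\cdot E$. By \eqref{star} one of $N_2,\dots,N_n$ differs from $F$, so $P^2>0$.

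If $D\cdot E=0$, then $N_i\cdot E=0$ for all $i$. Take
\[
B=N_2+N_3,\qquad P=kF+N_4+\dots+N_n.
\]
Then $P\cdot E=k>0=B\cdot E$. An elliptic class $F'$ with $F'\cdot E=1$ differs from every $N_i$, and so meets every $N_i$ positively. Taking $F'=F$ gives $P^2>0$. It also follows that $B\cdot F'\geq2$ for each such $F'$, so $B$ is not of the form $k'F'+E$. Thus some section of $B$ is not identically zero on $E$. As $B\cdot E=0$, it has no zero on $E$.

\medskip
\noindent\emph{Step 2: $D=2(F+F')$ with $F,F'$ distinct elliptic classes.}
Number the summands so that $m=N_1\cdot N_2$ is the least of the numbers $N_i\cdot N_j$ with $i\neq j$. By Step 1 and Proposition \ref{ls} there is a smooth irreducible curve $C\in|N_1|$. Take
\[
B=N_2,\qquad P=N_3+\dots+N_n.
\]
If $m>0$, then $P^2>0$ and $P\cdot C\geq2m>B\cdot C$, contradicting Proposition \ref{crit}. So $m=0$, and $N_1=N_2=F$ is elliptic.

By \eqref{star} we still have $P\cdot C>0=B\cdot C$, so Proposition \ref{crit} forces $P^2=0$. Therefore $N_3,\dots,N_n$ all equal one elliptic class $F'\neq F$. The pair $N_3,N_4$ also attains the minimum $m$, and the same argument for this pair gives $(2F+(n-4)F')^2=0$. Hence $n=4$.

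\medskip
\noindent\emph{Step 3: $F\cdot F'=2$.}
Let $C\in|F|$ be a smooth fiber and put $L=\oo_C(F+F')$. This bundle is base point free of positive degree $d=F\cdot F'$ on a curve of genus one, so $d\geq2$.

Suppose that $d\geq3$. Any section $u$ of $L^{2}$ vanishes at some point $p\in C$. The bundle $L(-p)$ has degree at least two, so it is base point free, and Lemma \ref{pencil} gives $u\in H^0(C,L(-p))\cdot H^0(C,L)$. Hence
\[
H^0(C,L)\cdot H^0(C,L)=H^0(C,L^{2}).
\]
Since $H^1(F')=0$, the space $H^0(F+F')$ restricts onto $H^0(C,L)$. Lemma \ref{res} with $A=B=F+F'$ now gives a contradiction.
\end{proof}

The displayed equality in Step 3 is the classical quadratic normality of elliptic normal curves, see \cite{Mum}. For rational surfaces, restriction to a rational curve orthogonal to $D$, as in the second case of Step 1, is used in \cite[Proposition 2.5]{AP}.

\section{Some special cases}

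Proposition \ref{crit} also restricts the sums of three elements which Theorem \ref{gen} leaves open.

\begin{corollary}\label{three}
Let $N_1,N_2,N_3\in\BNef(X)$ be base point free. If $R(X)$ has a generator in degree $N_1+N_2+N_3$, then
\[
N_1\cdot N_2=N_1\cdot N_3=N_2\cdot N_3.
\]
\end{corollary}

\begin{proof}
Otherwise $N_1\cdot N_3>N_1\cdot N_2$ after renumbering. We have $H^1(N_3)=0$ by Proposition \ref{ls}, so Proposition \ref{crit} applies with $C\in|N_1|$, $B=N_2$ and $P=N_3$.
\end{proof}

The hypothesis on base points is automatic when no elliptic fibration of $X$ has a section. We end with two well-known families of examples, whose Cox rings can be found in \cite{AHL,Ott}.

\begin{example}[Sharpness]
Let $Y$ be $\pp^2$ or $\pp^1\times\pp^1$, and let $\pi\colon X\to Y$ be the double cover branched along a very general member of $|-2K_Y|$. Then $\Cl(X)=\pi^*\Cl(Y)$ and $R(X)=R(Y)\oplus wR(Y)$, where $w$ defines the ramification curve. So $R(X)$ has a generator in degree $-\pi^*K_Y$. For $\pp^2$ this is three times the only element of $\BNef(X)$. For $\pp^1\times\pp^1$ it is $2(F+F')$ with $F\cdot F'=2$. Thus in Theorem \ref{gen} the number three cannot be lowered and the exception cannot be dropped.
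\end{example}

\begin{example}[A common base curve]
Let $\Cl(X)$ be generated by an elliptic class $F$ and a section $E$. The nef classes are the non-negative combinations of $F$ and $H=2F+E$. So $H+H+H$ is the only decomposition of $3H$ into three non-zero nef classes, and any three members of $|H|$ have $E$ in common. The rearrangement into three divisors with empty intersection, stated in Lemma 2.5 of the September 2019 arXiv version of \cite{ACL}, is therefore impossible here, and the degree $4H$ needs another argument. In the proof above it falls under the second case of Step 1, with $C=E$, $B=2H$ and $P=4F+E$.
\end{example}

\end{document}
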